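\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\oo{\mathbf{o}}
\def\Fil{\mathrm{Fil}}
\def\gr{\mathrm{gr}}
\def\FHN{\mathcal{F}_{\mathrm{HN}}}
\def\BdR{B_{\mathrm{dR}}}
\def\BpdR{B_{\mathrm{dR}}^+}

\begin{document}

\title{On the tensor product theorem for normed isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Tong proved that the Harder-Narasimhan filtration of normed isocrystals, and in particular of isocrystals with a $\BpdR$-lattice, commutes with tensor products. We give a short proof by linear algebra. An averaging argument removes the Frobenius. We then deform the degree function until one factor has a non-zero proper subspace of degree zero, and conclude by induction on the dimension. Neither buildings nor geometric invariant theory are used, and no earlier tensor product theorem is assumed.
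\end{abstract}

\maketitle

\section*{introduction}

Fix a finite extension $F$ of $\Q_p$, and write $\breve F$ for its completed maximal unramified extension. A point of a $p$-adic flag variety for a reductive group $G$ over $F$, together with an element $b\in G(\breve F)$, attaches a filtered isocrystal to each representation of $G$. By a theorem of Faltings (\cite{Fa}) and Totaro (\cite{To1}), the Harder-Narasimhan filtrations of these objects commute with tensor products, so they all come from one rational cocharacter of $G$. This underlies the Harder-Narasimhan stratification of Dat-Orlik-Rapoport (\cite{DOR}). On the $\BpdR$-affine Grassmannian, lattices take the place of filtrations. The stratification was constructed there by Nguyen-Viehmann (\cite{NV}) and Shen (\cite{Sh}) for basic $b$, and by Chen-Tong (\cite{CT}) for all $b$.

The general construction rests on the following result of \cite[\S\S~2.3, 2.4]{CT}. Let $K$ be a henselian discretely valued field with $\breve F\subset\cO_K$, for instance $K=\BdR$. A normed isocrystal is an isocrystal $D$ over $\breve F|F$ with a splittable norm $\alpha$ on $D\otimes_{\breve F}K$.

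\begin{itheorem}[Theorems \ref{thm_norm} and \ref{thm_lattice}]
Any two normed isocrystals satisfy
\[
\FHN(D\otimes D',\alpha\otimes\alpha')=\FHN(D,\alpha)\otimes\FHN(D',\alpha').
\]
The same holds for isocrystals $D$ equipped with an $\cO_K$-lattice in $D\otimes_{\breve F}K$.
\end{itheorem}

Our purpose is to give a simpler proof of this theorem. It does not follow formally from the theorem of Faltings and Totaro: a lattice has a residue filtration, but this can be unstable when the lattice is semi-stable (\cite[Example 4.10]{Vi}).

The proof in \cite{CT} descends from Totaro's second proof for filtered isocrystals (\cite{To2}), which follows Ramanan-Ramanathan (\cite{RR}) in using Kempf's optimal destabilizing filtration. Cornut (\cite{Cor}) recast that method in terms of convex projections and Busemann functions on CAT(0) spaces, and proved the theorem for normed vector spaces; see also Cornut-Peche Irissarry (\cite{CPI}). Chen and Tong show that the convex projection respects the Frobenius and the slope decomposition, and then invoke Cornut's inequality for it. Optimal destabilizing filtrations, combined with invariant theory and an induction on the rank, are also the tool of Chen-Moriwaki (\cite[Chapter 5]{CM}) for adelic vector bundles, and of the recent work of Chen-Yuan (\cite{CY}) on Bost's conjecture. For vector spaces with several filtrations there are other approaches: Faltings-W\"ustholz (\cite{FW}) use vector bundles on curves, and Andr\'e (\cite{An}) gives an elementary proof modelled on the theory of nef bundles.

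The proof given here has two parts. We first forget the Frobenius, and allow the degree to be a positive combination of the degrees of several norms. Suppose that $W\subset V\otimes V'$ is a counterexample. Reducing one of the norms modulo a uniformizer gives a pair of filtrations which destabilizes $W$; it need not be optimal in any sense. We add this pair to the data with a growing coefficient. The degree of $W$ only increases, and at the last moment when both factors are semi-stable, one of them is an extension of two smaller semi-stable objects of the same slope. Induction then gives a contradiction (Proposition \ref{prop_key}). Next, an inequality which is known only for subisocrystals becomes true for all subspaces, up to an arbitrarily small error, once we average finitely many conjugates of the norms (Lemma \ref{lem_average}). The outside inputs are the existence of a common orthogonal basis for two norms, the Dieudonn\'e-Manin slope decomposition, and standard facts about fields.

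Two ideas are borrowed. Removing the Frobenius at the price of several filtrations is the strategy of \cite{Fa} and \cite{To1}, and Lemma \ref{lem_average} is a way to carry it out for norms. Moving coefficients until a critical subspace appears, and then passing to that subspace and its quotient, is how Carlen-Lieb-Loss (\cite{CLL}) and Bennett-Carbery-Christ-Tao (\cite{BCCT}) prove that Brascamp-Lieb constants are finite. To our knowledge, this induction has not previously been used to prove the semi-stability of tensor products.

The article is organized as follows. Section 1 collects the elementary properties of norms and degrees. Section 2 contains the induction and the averaging lemma. In Section 3 we deduce the theorem.

\section{preliminaries on norms}

In this section $K$ is a henselian discretely valued field with uniformizer $\pi$. The base of the logarithm is chosen so that $\log|\pi|=-1$. Vector spaces are finite dimensional.

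\subsection{Splittable norms}\label{sec_norms}
A basis $(e_i)$ of a $K$-vector space is \emph{orthogonal} for an ultrametric norm $\alpha$ if $\alpha(\sum x_ie_i)=\max|x_i|\alpha(e_i)$ for all $x_i\in K$. We call $\alpha(e_i)$ the \emph{length} of $e_i$. The norm is \emph{splittable} if it has an orthogonal basis, and from now on ``norm'' means ``splittable norm''. We use three standard facts.

\begin{enumerate}
\item[(N1)] Two norms on the same space have a common orthogonal basis (\cite[Proposition 1.26]{BT}). For norms defined by lattices, this is the elementary divisor theorem.

\item[(N2)] Let $(e_i)$ and $(e'_j)$ be orthogonal for $\alpha$ and $\alpha'$. The norm $\alpha\otimes\alpha'$ has the orthogonal basis $(e_i\otimes e'_j)$, with lengths $\alpha(e_i)\alpha'(e'_j)$. It is independent of the bases, being the largest ultrametric norm which is at most $\alpha(x)\alpha'(x')$ on every $x\otimes x'$. In the same way $\alpha$ induces norms, still written $\alpha$, on the exterior powers and on the scalar extension to any valued extension of $K$. Expanding in the basis gives $\alpha(x\wedge y)\leq\alpha(x)\alpha(y)$ for multivectors $x,y$.

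\item[(N3)] Given a flag of subspaces, there is an orthogonal basis such that each member of the flag is spanned by a subset of it.
\end{enumerate}

To see (N3) for one subspace $U\neq0$, take $0\neq u=\sum x_ie_i\in U$ and number the $e_i$ so that $\alpha(u)=|x_1|\alpha(e_1)$. Then $(u,e_2,\dots,e_n)$ is orthogonal, and we apply induction to $U\cap\langle e_2,\dots,e_n\rangle$. For a flag, start with its largest member and repeat inside it. By (N3), the restricted and quotient norms on a subquotient are splittable, and their formation commutes with tensor products. Subquotients will always carry these norms.

\subsection{The degree of a subspace}
Let $k\subset\cO_K$ be a subfield, so that $|k^\times|=1$. Let $V$ be a $k$-vector space and $\alpha$ a norm on $V_K$. For a $k$-subspace $U\subset V$ with basis $u_1,\dots,u_r$, put
\[
d_\alpha(U)=-\log\alpha(u_1\wedge\dots\wedge u_r),\qquad d_\alpha(0)=0.
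\]
This does not depend on the basis, and by (N3) it depends only on the restriction of $\alpha$ to $U_K$. Rescaling $\alpha$ by $|\pi|^a$, with $a\in\R$, adds $a\dim U$ to $d_\alpha(U)$.

Let $\oo$ be the norm for which the $k$-bases of $V$ are orthonormal; thus $d_\oo=0$. By (N1), $\alpha$ has an orthogonal basis $(e_i)$ which is an $\cO_K$-basis of $V\otimes_k\cO_K$. We call such a basis \emph{adapted}. For an adapted basis we have
\begin{equation}\label{eq_adapted}
d_\alpha(V)=-\sum_i\log\alpha(e_i),
\end{equation}
so $d_\alpha(V)$ is the number denoted by $\nu(\oo,\alpha)$ in \cite[\S~2.2]{CT}.

\begin{lemma}\label{lem_degree}
The function $d_\alpha$ has the following properties.
\begin{enumerate}
\item It takes finitely many values.
\item If $U\subset X\subset V$, then $d_\alpha(X/U)=d_\alpha(X)-d_\alpha(U)$.
\item It is supermodular: $d_\alpha(U_1)+d_\alpha(U_2)\leq d_\alpha(U_1\cap U_2)+d_\alpha(U_1+U_2)$.
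\end{enumerate}
\end{lemma}

\begin{proof}
Since $|k^\times|=1$, non-zero elements of $\bigwedge^rV$ with distinct norms are linearly independent over $k$. This gives (1). By (N3), the isomorphism $\det U_K\otimes\det(X/U)_K\simeq\det X_K$ is an isometry, which gives (2). For (3), we may assume by (2) that $U_1\cap U_2=0$, and the claim is then the inequality $\alpha(x\wedge y)\leq\alpha(x)\alpha(y)$.
\end{proof}

\section{Vector spaces with several norms}

Let $\Omega$ be any field. We apply Section 1 to the valued field $L=\Omega(\!(\pi)\!)$ and its subfield $\Omega$. Let $V$ and $V'$ be $\Omega$-vector spaces.

\begin{definition}
A \emph{system} on $(V,V')$ is a finite family of triples $(c_i,\alpha_i,\alpha_i')$, where $c_i\in\R_{\geq0}$ and $\alpha_i,\alpha_i'$ are norms on $V_L,V'_L$. Its \emph{degree functions} are
\[
d=\sum_ic_id_{\alpha_i},\qquad d'=\sum_ic_id_{\alpha'_i},\qquad d^\otimes=\sum_ic_id_{\alpha_i\otimes\alpha_i'},
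\]
defined on the $\Omega$-subspaces of $V$, $V'$ and $V\otimes V'$ respectively.
\end{definition}

A system induces a system on any pair of subquotients, and its degree functions have the three properties in Lemma \ref{lem_degree}.

\subsection{Constant norms}
A norm on $V_L$ is \emph{constant} if it has an orthogonal basis contained in $V$. The following lemma is a form of the known comparison between a lattice and its residue filtration (cf. \cite[\S~4.4]{CT}).

\begin{lemma}\label{lem_constant}
For any norms $\alpha,\alpha'$ on $V_L,V'_L$, there are constant norms $\beta,\beta'$ such that
\[
d_\beta(V)=d_\alpha(V),\qquad d_{\beta'}(V')=d_{\alpha'}(V'),\qquad d_{\beta\otimes\beta'}(W)\geq d_{\alpha\otimes\alpha'}(W)
\]
for every subspace $W\subset V\otimes V'$.
\end{lemma}

\begin{proof}
Choose adapted bases $(e_i)$ and $(e_j')$ for $\alpha$ and $\alpha'$, and denote reduction modulo $\pi$ by a bar. Then $(\bar e_i)$ is a basis of $V$. Let $\beta$ be the norm for which it is orthogonal with $\beta(\bar e_i)=\alpha(e_i)$, and define $\beta'$ likewise. The two equalities follow from \eqref{eq_adapted}.

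Let $r=\dim W$ and let $w$ generate $\bigwedge^rW$. The $r$-fold exterior products of the $e_i\otimes e_j'$ give an $\cO_L$-basis $(f_S)$ of $\bigwedge^r(V\otimes V')\otimes_\Omega\cO_L$. So $w=\sum x_Sf_S$ with $x_S\in\cO_L$, and by reduction $w=\sum\bar x_S\bar f_S$. The length $\ell_S$ of $f_S$ for $\alpha\otimes\alpha'$ is also the length of $\bar f_S$ for $\beta\otimes\beta'$. Since $|\bar x_S|\leq|x_S|$, we obtain
\[
(\beta\otimes\beta')(w)=\max_S|\bar x_S|\ell_S\leq\max_S|x_S|\ell_S=(\alpha\otimes\alpha')(w).\qedhere
\]
\end{proof}

\subsection{Induction on the dimension}

\begin{proposition}\label{prop_key}
If a system on $(V,V')$ satisfies $d\leq0$ and $d'\leq0$, then $d^\otimes\leq0$.
\end{proposition}

\begin{proof}
Take a counterexample with $\dim V+\dim V'$ minimal, and a subspace $W$ with $d^\otimes(W)>0$. In particular $W$, $V$ and $V'$ are non-zero.

\emph{Step 1: a direction in which to move.} For two norms $\alpha,\alpha'$, put
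\[
\Delta(\alpha,\alpha')=\frac{d_{\alpha\otimes\alpha'}(W)}{\dim W}-\frac{d_\alpha(V)}{\dim V}-\frac{d_{\alpha'}(V')}{\dim V'}.
\]
By assumption $\sum c_i\Delta(\alpha_i,\alpha_i')>0$, so some $\Delta(\alpha_i,\alpha_i')$ is positive. Lemma \ref{lem_constant} then gives constant norms with $\Delta(\beta,\beta')>0$. Rescaling either norm does not change $\Delta$, so we may assume
\[
d_\beta(V)=0,\qquad d_{\beta'}(V')=0,\qquad d_{\beta\otimes\beta'}(W)>0.
\]
Take orthogonal bases for $\beta$ and $\beta'$ inside $V$ and $V'$. In each of them the product of the lengths is $1$. The lengths in the two bases cannot all be $1$, because $\beta\otimes\beta'\neq\oo$. Hence some basis vector has length less than $1$, and spans a line on which $d_\beta$ or $d_{\beta'}$ is positive.

\emph{Step 2: moving until equality occurs.} The set
\[
\left\{\frac{-d(U)}{d_\beta(U)}\ \Big|\ U\subset V,\ d_\beta(U)>0\right\}\cup
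\left\{\frac{-d'(U')}{d_{\beta'}(U')}\ \Big|\ U'\subset V',\ d_{\beta'}(U')>0\right\}\subset\R_{\geq0}
\]
is non-empty by Step 1 and finite by Lemma \ref{lem_degree} (1). Let $t$ be its minimum. Adjoin the triple $(t,\beta,\beta')$ to the system, and from now on let $d,d',d^\otimes$ denote the new degree functions. We still have $d\leq0$ and $d'\leq0$ by the choice of $t$, and $d^\otimes(W)>0$ since $d_{\beta\otimes\beta'}(W)>0$. By symmetry we may assume that the minimum is attained at a subspace $U\subset V$. Then $d(U)=0$, and $U\neq0,V$ because $d_\beta(U)>0$.

\emph{Step 3: the subspace and the quotient.} The induced system on $(U,V')$ satisfies the hypothesis of the proposition. So does the induced system on $(V/U,V')$, since $d(X/U)=d(X)-d(U)\leq0$ for $U\subset X\subset V$. By minimality both satisfy the conclusion. Putting $A=U\otimes V'$, we get from Lemma \ref{lem_degree} (2) and (3)
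\begin{equation}\label{eq_extension}
d^\otimes(W)\leq d^\otimes(W\cap A)+d^\otimes\big((W+A)/A\big)\leq0,
\end{equation}
a contradiction.
\end{proof}

\subsection{Averaging}
Let a group $\Gamma$ act on $V$ by semilinear bijections. For a real function $d$ on the subspaces of $V$, \emph{averaging along} $\gamma\in\Gamma$ means replacing $d$ by
\[
U\longmapsto\tfrac12\big(d(U)+d(\gamma U)\big).
\]
This preserves supermodularity, the values on $\Gamma$-stable subspaces, and every upper bound for $d(U)$ which depends only on $\dim U$.

\begin{lemma}\label{lem_average}
Let $d$ be supermodular and bounded above, with $d(U)\leq0$ for every $\Gamma$-stable subspace $U$. For any $\varepsilon>0$, finitely many averagings turn $d$ into a function which is at most $\varepsilon$ on all subspaces.
\end{lemma}

\begin{proof}
Let $n=\dim V$ and let $m>0$ be an upper bound for $d$. It is enough to reach the bound $(1-2^{-n})m$, since we can then repeat the process. We arrange by descending induction on $r$ that
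\[
d(U)\leq(1-2^{r-n})m\qquad\text{whenever }\dim U\geq r.
\]
This holds for $r=n$, as $V$ is $\Gamma$-stable. Suppose that it holds for $r+1$, and put $\delta=2^{r-n}m$. If $U_1\neq U_2$ have dimension $r$, then $\dim(U_1+U_2)>r$, and so
\begin{equation}\label{eq_two}
d(U_1)+d(U_2)\leq d(U_1\cap U_2)+d(U_1+U_2)\leq m+(m-2\delta).
\end{equation}
Thus at most one subspace $U_0$ of dimension $r$ has $d(U_0)>m-\delta$. If there is none, we are done. Otherwise $d(U_0)>0$, so there is $\gamma\in\Gamma$ with $\gamma U_0\neq U_0$. Average along $\gamma$, and let $U$ have dimension $r$. If $\gamma U\neq U$, the new value at $U$ is at most $m-\delta$ by \eqref{eq_two}. If $\gamma U=U$, then $U\neq U_0$, and the new value is $d(U)\leq m-\delta$.
\end{proof}

\section{Harder-Narasimhan filtration of a tensor product}

\subsection{Normed isocrystals}
Let $F$ and $K$ be as in the introduction, $\pi$ a uniformizer of $K$, and $\sigma$ the Frobenius of $\breve F|F$. An isocrystal is an $\breve F$-vector space $D$ with a $\sigma$-linear bijection $\phi$. Let $t_N(D)$ be the valuation of $\det\phi$, for the normalized valuation of $\breve F$. By the theorem of Dieudonn\'e-Manin (cf. \cite[\S~3]{Kot}), every isocrystal has a functorial slope grading $D=\bigoplus_{\lambda\in\Q}D_\lambda$. This grading is compatible with tensor products, and $t_N(D)=\sum\lambda\dim D_\lambda$.

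A \emph{normed isocrystal} is an isocrystal $D$ with a norm $\alpha$ on $D_K$. As in \cite[\S~2.2]{CT}, its degree is
\[
\deg(D,\alpha)=d_\alpha(D)-t_N(D).
\]
If $D\neq0$, its slope is $\deg(D,\alpha)/\dim_{\breve F}D$, and it is \emph{semi-stable} if no non-zero subisocrystal has a larger slope. The \emph{Harder-Narasimhan filtration} $\FHN(D,\alpha)$ is the unique decreasing $\R$-filtration by subisocrystals (exhaustive, separated and left continuous) such that each non-zero $\gr^sD$ is semi-stable of slope $s$.

Slopes add under tensor product, by \eqref{eq_adapted} and the formula for $t_N$. An extension of semi-stable objects of slope $s$ is semi-stable of slope $s$, by Lemma \ref{lem_degree} and the additivity of $t_N$, as in \eqref{eq_extension}.

\subsection{Compatibility with tensor products}

\begin{theorem}\label{thm_norm}
Let $(D,\alpha)$ and $(D',\alpha')$ be normed isocrystals.
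\begin{enumerate}
\item If both are semi-stable, then so is $(D\otimes D',\alpha\otimes\alpha')$.
\item In general, $\FHN(D\otimes D',\alpha\otimes\alpha')=\FHN(D,\alpha)\otimes\FHN(D',\alpha')$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) After rescaling $\alpha$ and $\alpha'$, we may assume that both slopes are $0$. We must show that $\deg(W,\alpha\otimes\alpha')\leq0$ for every subisocrystal $W\subset D\otimes D'$.

\emph{Step 1: the degree comes from a system.} Let $\widehat K$ be the completion of $K$, and $\kappa$ a maximal subfield of $\cO_{\widehat K}$ containing $\breve F$. As the residue characteristic is $0$, the field $\kappa$ maps onto the residue field, and $\widehat K=\kappa(\!(\pi)\!)$ (\cite[II, \S~4]{Se}). Let $\Omega$ be an algebraic closure of $\kappa$, and extend $\alpha,\alpha'$ to $L=\Omega(\!(\pi)\!)$. By (N2), $d_\alpha(U_\Omega)=d_\alpha(U)$ for every $\breve F$-subspace $U\subset D$, and likewise for $\alpha'$ and $\alpha\otimes\alpha'$.

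For an isocrystal $E$, define a norm $\eta_E$ on $E_L$ by
\[
\eta_E\Big(\sum_\lambda x_\lambda\Big)=\max_\lambda|\pi|^{-\lambda}\oo(x_\lambda),\qquad x_\lambda\in E_\lambda\otimes_{\breve F}L.
\]
Then $\eta_D\otimes\eta_{D'}=\eta_{D\otimes D'}$. A subisocrystal $U\subset E$ is a graded subspace, so $d_{\eta_E}(U_\Omega)=-t_N(U)$. Consider the system on $(D_\Omega,D'_\Omega)$ formed by the two triples
\[
(1,\alpha,\alpha')\qquad\text{and}\qquad(1,\eta_D,\eta_{D'}).
\]
If $U$ is a subisocrystal of $D$, $D'$ or $D\otimes D'$, then the value at $U_\Omega$ of $d$, $d'$ or $d^\otimes$, respectively, is the degree of the normed isocrystal $U$.

\emph{Step 2: subisocrystals are the stable subspaces for a group.} Let $\Gamma$ be the group of automorphisms $\gamma$ of $\Omega$ whose restriction to $\breve F$ is a power $\sigma^j$, $j\in\Z$. It acts isometrically on $L$ through the coefficients. For every isocrystal $E$, it acts on $E_\Omega$ and $E_L$ by $\phi^j\otimes\gamma$, compatibly with tensor products.

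The $\Gamma$-stable subspaces of $E_\Omega$ are exactly the $U_\Omega$ with $U$ a subisocrystal. Indeed, these are clearly stable. Conversely, since $\Omega$ is algebraically closed of characteristic $0$, the fixed field of $\mathrm{Aut}(\Omega/\breve F)$ is $\breve F$. The reduced echelon basis of a stable subspace, relative to a basis of $E$, is fixed by this group. So the subspace is $U_\Omega$ for some $U\subset E$. Finally $\sigma$ extends to an automorphism of $\Omega$, and stability under this extension gives $\phi(U)=U$.

By semi-stability, $d$ and $d'$ are therefore non-positive on $\Gamma$-stable subspaces.

\emph{Step 3: averaging the system.} If $\beta$ is a norm on $E_L$ with orthogonal basis $(e_i)$ and $\gamma\in\Gamma$, then $\beta\circ\gamma$ is a norm with orthogonal basis $(\gamma^{-1}e_i)$. From (N2) we get
\[
d_{\beta\circ\gamma}(U)=d_\beta(\gamma U),\qquad(\beta\circ\gamma)\otimes(\beta'\circ\gamma)=(\beta\otimes\beta')\circ\gamma.
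\]
Thus replacing each triple $(c,\beta,\beta')$ of a system by the two triples $(\frac c2,\beta,\beta')$ and $(\frac c2,\beta\circ\gamma,\beta'\circ\gamma)$ averages all three degree functions along $\gamma$.

Let $\varepsilon>0$. Apply Lemma \ref{lem_average} first to $d$ and then to the resulting $d'$; the second round keeps the bound obtained in the first. We get a system with $d\leq\varepsilon$ and $d'\leq\varepsilon$. The value $d^\otimes(W_\Omega)$ has not changed, since $W_\Omega$ is $\Gamma$-stable. Now adjoin the triple $(\varepsilon,|\pi|^{-1}\oo,|\pi|^{-1}\oo)$. This subtracts $\varepsilon\dim$ from $d$ and $d'$, which makes them non-positive, and it subtracts $2\varepsilon\dim$ from $d^\otimes$. Proposition \ref{prop_key} gives
\[
\deg(W,\alpha\otimes\alpha')-2\varepsilon\dim W\leq0.
\]
As $\varepsilon$ is arbitrary, (1) follows.

(2) The tensor product of the two Harder-Narasimhan filtrations is the filtration by subisocrystals $\Fil^a=\sum_{s+s'=a}\Fil^sD\otimes\Fil^{s'}D'$. By (N3), choose orthogonal bases of $D_K$ and $D'_K$ which split the two filtrations. Their tensor product is an orthogonal basis which splits $\Fil^\bullet$. Hence the canonical isomorphism
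\[
\gr^a(D\otimes D')\simeq\bigoplus_{s+s'=a}\gr^sD\otimes\gr^{s'}D'
\]
is an isomorphism of normed isocrystals, where the direct sum has the maximum norm. By (1), each non-zero summand is semi-stable of slope $a$. So $\gr^a(D\otimes D')$ is zero or semi-stable of slope $a$, and $\Fil^\bullet$ is the Harder-Narasimhan filtration.
\end{proof}

\subsection{Lattices and filtrations}
Let $\mathbf{BunIsoc}^K_{\breve F|F}$ be the category of isocrystals $D$ with an $\cO_K$-lattice $\Xi\subset D_K$. The \emph{gauge norm} $\alpha_\Xi$ is the norm for which the $\cO_K$-bases of $\Xi$ are orthonormal. The degree of $(D,\Xi)$ is by definition that of $(D,\alpha_\Xi)$, and subobjects and quotients carry the induced lattices (\cite[\S~2.4]{CT}). Write $\mathbf F(\mathbf{Isoc}_{\breve F|F})$ for the category of isocrystals with an $\R$-filtration by subisocrystals.

\begin{theorem}\label{thm_lattice}
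The Harder-Narasimhan filtration
\[
\FHN:\mathbf{BunIsoc}^K_{\breve F|F}\longrightarrow\mathbf F(\mathbf{Isoc}_{\breve F|F})
\]
commutes with tensor products. In particular this holds for $K=\BdR$.
\end{theorem}

\begin{proof}
An orthogonal basis for $\alpha_\Xi$ can be rescaled to an $\cO_K$-basis of $\Xi$. So by (N3), the norm induced by $\alpha_\Xi$ on a subquotient is the gauge norm of the induced lattice, and therefore $\FHN(D,\Xi)=\FHN(D,\alpha_\Xi)$. By (N2), $\alpha_{\Xi\otimes\Xi'}=\alpha_\Xi\otimes\alpha_{\Xi'}$. Now apply Theorem \ref{thm_norm}.
\end{proof}

\begin{remark}
The theorem of Faltings and Totaro is also a special case. Given a field extension $C|\breve F$ and a filtration of $D_C$, take $K=C(\!(\pi)\!)$. Declare a basis of $D_C$ which splits the filtration to be orthogonal, giving length $|\pi|^a$ to its vectors of weight $a$. The resulting norm $\alpha$ depends only on the filtration, its formation commutes with tensor products, and $d_\alpha(U)$ is the degree of the filtration induced on $U_C$. Similarly, Proposition \ref{prop_key} for constant norms is the tensor product theorem for vector spaces over any field $\Omega$ with finitely many filtrations defined over $\Omega$. In that case neither Lemma \ref{lem_constant} nor Lemma \ref{lem_average} is needed.
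\end{remark}

\end{document}
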